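# The Cost of Differentiable Antisymmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Computations with fermions represent an antisymmetric function of $N$ points of $\mathbb R^d$ as a sum of backflow determinants, whose entries may depend on all the points. It is known that $dN+1$ determinants with continuous entries represent every continuous antisymmetric function. For $d\ge2$, the corresponding question for differentiable entries has remained open.

We show that the number of determinants needed to represent every smooth antisymmetric function is at most $d(N-1)$ with locally Lipschitz entries, but at least $d^{m-1}/m^2$, where $m=\lfloor N/2\rfloor$, with differentiable entries. For entries of class $C^k$, with $d\ge 2$ and $1\le k<\infty$ fixed, the number is $2^{\Theta(N)}$.

The lower bound extends to any fixed smooth antisymmetrization layer and to approximation in Sobolev norms of high order. In $\mathbb R^3$ we exhibit a single Pfaffian which requires $(3/2)^{N/10}$ determinants with $C^2$ entries.

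**Contents.** 1. Introduction. Basic notions. 2. Notation and tools. 3. Lower bounds from collisions. 4. Lipschitz orbitals. 5. Orbitals of class $C^k$. 6. Conclusions. A. Appendix.

## 1. Introduction. Basic notions.

The wave function of $N$ identical fermions changes sign when two particles are exchanged. The usual way to build this property into a trial function is a determinant. In the *backflow* form, which goes back to Feynman and Cohen [FC56] and is used by neural network methods such as FermiNet [PSMF20], one writes

$$\psi(x_1,\dots,x_N)=\sum_{l=1}^K\det\Big(\varphi^l_j\big(x_i;\{x_h\}_{h\ne i}\big)\Big)_{1\le i,j\le N},\qquad x_i\in\mathbb R^d.\tag{1}$$

The *orbitals* $\varphi_j^l$ are symmetric in the particles other than $x_i$. The cost of evaluating (1) grows with $K$, and the orbitals must be differentiated to obtain the kinetic energy. One therefore wants both few determinants and differentiable orbitals.

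For two particles these requirements are compatible, since every antisymmetric $\psi$ satisfies

$$\psi=\det\begin{pmatrix}1&-\psi/2\\ 1&\psi/2\end{pmatrix}.$$

Now place $2m$ particles in $m$ close pairs, with relative positions $r_1,\dots,r_m$. To lowest order, a smooth antisymmetric function is a multilinear form in $r_1,\dots,r_m$, and its $d^m$ coefficients are arbitrary. In a determinant with differentiable orbitals, the difference of the two rows belonging to the $j$-th pair is, to first order, a linear function of $r_j$ alone. Each determinant thus contributes only polynomially many parameters. For $d=1$ this is harmless. For $d\ge2$ it forces $K$ to be exponential.

### 1.1. Exact and approximate representations.

Hutter [Hut20] showed that one determinant suffices in (1) if the orbitals may be discontinuous. On the line he also obtained one determinant with $C^k$ orbitals for sufficiently smooth $\psi$. For $d>1$ he left open the existence of continuous or differentiable representations.

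Ye, Li, Gu, Lu, He and Wang [YLG+24] then proved that $dN+1$ determinants with continuous orbitals suffice. Their construction extracts $N$-th roots and does not give Lipschitz orbitals. Other continuous representations of polynomial size were given by Chen and Lu [CL23] and by Dym, Lu and Mizrachi [DLM25]. For approximation, Fu [Fu26] treated the uniform norm. Recently Carleo and Rossi [CR26] showed that, for $d\le3$, at most two determinants with smooth orbitals give a dense subset of the antisymmetric Sobolev spaces $H^1$ and $H^2$.

Much less is known about exact representation with differentiable orbitals. The antisymmetric polynomials are generated over the symmetric ones by $(N!)^{d-1}$ elements [Sun16]. These may be chosen among the Slater determinants of monomials, which gives a factorial upper bound. The exponential lower bound of Zweig and Bruna [ZB22] concerns determinants without backflow.

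Huang, Landsberg and Lu [HLL23] state a lower bound $N^{3N-3}$ for *polynomial* orbitals in $\mathbb R^3$. Their count of parameters is made for orbitals of equal degree. Some such restriction is necessary, because $(N!)^2<N^{3N-3}$ polynomial determinants always suffice. Their argument does not apply to orbitals which are not polynomials.

### 1.2. The role of regularity.

Fix $d\ge2$, and ask how many determinants are needed to represent all smooth antisymmetric functions. Our main results give the following answer.

- (i) With locally Lipschitz orbitals, $d(N-1)$ determinants suffice (Theorem 4).
- (ii) With differentiable orbitals, at least $d^{m-1}/m^2$ are necessary, where $m=\lfloor N/2\rfloor$, even for polynomial $\psi$ (Theorem 1).
- (iii) With $C^k$ orbitals, $1\le k<\infty$, a number $2^{O(N)}$ suffices (Theorem 5).

Thus the differentiable form of Hutter's question has a negative answer, for one determinant and for any subexponential number of them. The passage from linear to exponential cost occurs between Lipschitz continuity and differentiability. For $40$ particles in $\mathbb R^3$, for instance, $117$ Lipschitz determinants suffice, whereas more than $2.9\cdot10^6$ differentiable ones are needed.

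Replacing the determinant by another smooth antisymmetric function does not remove the obstruction (Theorem 2). The obstruction also applies to a wave function which is easy to evaluate (Theorem 3).

Several techniques come from earlier work. Castro, Giusti, Heintz, Matera and Pardo [CGHMP03, Section 4] bound the size of holomorphic encodings of polynomials from below by differentiating at a degenerate point. We use this technique in Section 3. Lemma 6 is a real version of their dimension count for test sequences of closures [CGHMP03, Section 3.3], which extends [HS82]. Sorting along several directions is used in [YLG+24] and [DLM25], and the latter also uses the least gap between sorted particles. The coordinates of Section 5 are of Fulton–MacPherson type [FM94].

Section 2 collects two elementary tools. Section 3 contains the lower bounds, and Sections 4 and 5 the upper bounds. In the Appendix we determine the number of determinants with $C^\infty$ orbitals in the plane, up to a polynomial factor.

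## 2. Notation and tools.

### 2.1. Orbitals and determinant counts.

Throughout, $d,N\ge2$ and $V:=\mathbb R^d$. Functions are complex valued, and *smooth* means $C^\infty$. The symmetric group $S_N$ acts on any product $W^N$ by permuting the entries. We write $X=(x_1,\dots,x_N)$ for a point of $V^N$, and $\Omega$ for the dense open set on which the $x_i$ are distinct.

An *orbital* is an equivariant map $\phi:V^N\to\mathbb C^N$. Equivalently, $\phi_i(X)=\varphi(x_i;\{x_h\}_{h\ne i})$ as in (1). A *backflow determinant* is the determinant of a matrix $\Phi$ whose $N$ columns are orbitals. It is antisymmetric. A symmetric factor can be absorbed into one column.

We denote by $K_{\rm Lip}(N,d)$ the least $K$ such that every smooth antisymmetric function on $V^N$ is a sum of $K$ backflow determinants with locally Lipschitz orbitals. The numbers $K_{\rm dif}(N,d)$ and $K_k(N,d)$ are defined in the same way for differentiable and $C^k$ orbitals. Clearly

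$$K_{\rm dif}\le K_1\le K_2\le\dots\le K_\infty.$$

### 2.2. Division and expansion of smooth functions.

**Lemma 1.** *Let $f(z,v_1,\dots,v_m)$ be smooth, with $v_j\in\mathbb R^w$, and suppose that $f$ vanishes whenever some $v_j$ is zero. Then*

$$f=\sum_{a\in\{1,\dots,w\}^m}f_a\,v_{1,a_1}\cdots v_{m,a_m}$$

*with smooth functions $f_a$.*

*Proof.* The function $g(s):=f(z,s_1v_1,\dots,s_mv_m)$ vanishes when some $s_j$ is zero. Hence $g(1,\dots,1)=\int_{[0,1]^m}\partial_{s_1}\cdots\partial_{s_m}g\,ds$. Expand the integrand by the chain rule. ∎

Repeated use of the case $m=w=1$ gives two standard consequences. A smooth function which vanishes on finitely many distinct hyperplanes is smoothly divisible by the product of their equations. A smooth function which vanishes to order $e_j$ on the coordinate hyperplane $t_j=0$, for each $j$, is smoothly divisible by $\prod t_j^{e_j}$.

The next statement is a special case of Poénaru's theorem on smooth equivariant maps [Poe76]. We prove it in order to count the terms.

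**Lemma 2.** *Partition $\{1,\dots,N\}$ into blocks $B$, and let $G:=\prod_BS_B$. Let $f(z,\xi)$ be smooth and antisymmetric under the action of $G$ on $\xi\in V^N$. Then*

$$f=\sum_\alpha f_\alpha\prod_B\det\big(\xi_i^{\alpha_j}\big)_{i,j\in B},$$

*where the $f_\alpha$ are smooth and $G$-invariant, and $\alpha=(\alpha_1,\dots,\alpha_N)$ runs over at most $\prod_B(|B|!)^d$ tuples of multi-indices $\alpha_j\in\mathbb Z_{\ge0}^d$.*

*Proof.* Let $g(u_1;u_2,\dots,u_n)$ be a smooth function of scalar variables, symmetric in $u_2,\dots,u_n$ and possibly depending on parameters. Consider the linear system

$$\sum_{j=0}^{n-1}g_ju_i^j=g\big(u_i;\{u_h\}_{h\ne i}\big),\qquad 1\le i\le n.$$

By Cramer's rule, each $g_j$ is a smooth antisymmetric function divided by the Vandermonde determinant. It is therefore smooth and symmetric in $u_1,\dots,u_n$. It retains any symmetry that $g$ has in the parameters.

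Apply this to the last two variables, then to the last three, and so on. It follows that an arbitrary smooth function of $u_1,\dots,u_n$ is a combination of $n!$ monomials with smooth symmetric coefficients.

Doing this for each block and each of the $d$ coordinates, we obtain $f=\sum_\alpha g_\alpha\prod_i\xi_i^{\alpha_i}$ with $G$-invariant $g_\alpha$ and the stated number of terms. Antisymmetrizing over $G$ gives the result, with $f_\alpha=g_\alpha/|G|$. ∎

## 3. Lower bounds from collisions.

### 3.1. Collision tensors.

Fix $1\le m\le N/2$ and a finite-dimensional real vector space $W$. Let $\mathcal D(W)\subset W^N$ be the subspace defined by $y_{2j-1}=y_{2j}$ for $1\le j\le m$. For $r\in W^m$ put

$$R(r):=(r_1,-r_1,\dots,r_m,-r_m,0,\dots,0).$$

Every point of $W^N$ is uniquely of the form $Y+R(r)$ with $Y\in\mathcal D(W)$. Exchanging particles $2j-1$ and $2j$ replaces $r_j$ by $-r_j$.

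The *collision tensor* of a function $\psi$ at $Y\in\mathcal D(W)$ is

$$T_Y\psi(r):=\lim_{\varepsilon\to0^+}\varepsilon^{-m}\,\psi\big(Y+\varepsilon R(r)\big),$$

provided that the limit exists. If $\psi$ is smooth and antisymmetric, Lemma 1 gives

$$\psi\big(Y+R(r)\big)=\sum_a\psi_a(Y,r)\prod_{j=1}^m r_{j,a_j}.\tag{2}$$

Then $T_Y\psi$ is the multilinear form with coefficients $\psi_a(Y,0)$. These coefficients are derivatives of $\psi$ of order $m$.

We call $Y\in\mathcal D(V)$ *simple* if it has no coincidences other than the $m$ prescribed ones.

**Lemma 3.** *If $Y$ is simple, then every real multilinear form on $V^m$ equals $T_Y\psi$ for some real antisymmetric polynomial $\psi$.*

*Proof.* For each of the $N-m$ points $u$ occupied by $Y$, choose a real polynomial $p_u$ on $V$ such that $p_u-1$ vanishes to order two at $u$ and $p_u$ vanishes to order two at the other occupied points. Given $a\in\{1,\dots,d\}^m$, form the ordinary Slater determinant of the $p_u$ and of the $m$ functions $p_{y_{2j}}(x)\,(x-y_{2j})_{a_j}$.

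Evaluate it at $Y+\varepsilon R(r)$ and divide these last $m$ columns by $\varepsilon$. After reordering the columns, the matrix tends to a block diagonal one with blocks

$$\begin{pmatrix}1&r_{j,a_j}\\1&-r_{j,a_j}\end{pmatrix}\quad\text{and}\quad(1).$$

The collision tensor is therefore $\pm2^m\prod_j r_{j,a_j}$. These monomials span the multilinear forms. ∎

Although the collision tensor consists of derivatives of order $m$, the following chain rule needs only one derivative of the inner map.

**Lemma 4.** *Let $h:V^N\to W^N$ be equivariant and differentiable at $Y\in\mathcal D(V)$. Then $h(Y)\in\mathcal D(W)$, and there are linear maps $L_1,\dots,L_m:V\to W$ such that*

$$T_Y(A\circ h)(r)=T_{h(Y)}A\,(L_1r_1,\dots,L_mr_m)$$

*for every smooth antisymmetric function $A$ on $W^N$.*

*Proof.* Write $h(Y+R(r))=Z(r)+R(s(r))$ with $Z(r)\in\mathcal D(W)$. By equivariance, $s_j$ is odd in $r_j$ and even in every other $r_l$. Hence $s(0)=0$, and the differential of $s_j$ at $0$ depends on $r_j$ alone. Thus

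$$s_j(\varepsilon r)=\varepsilon L_jr_j+o(\varepsilon),\qquad Z(\varepsilon r)\to h(Y).$$

Substitute this into the expansion (2) of $A$ and divide by $\varepsilon^m$. ∎

**Lemma 5.** *If the columns of $\Phi$ are orbitals which are differentiable at $Y\in\mathcal D(V)$, then there are complex $m\times d$ matrices $M_j$ with*

$$T_Y(\det\Phi)(r)=\det(M_1r_1,\dots,M_mr_m).\tag{3}$$

*Proof.* Apply Lemma 4 with $W=\mathbb C^N$, taking for $h$ the list of rows of $\Phi$ and for $A$ the determinant. Subtract row $2j$ from row $2j-1$ for each $j\le m$. This shows that $T_Y(\det\Phi)$ is the determinant of a matrix with the $m$ rows $2L_jr_j$ and $N-m$ constant rows.

If the constant rows are dependent, take $M_j=0$. Otherwise pass to the quotient of $\mathbb C^N$ by their span, which has dimension $m$, and choose a suitably normalized basis. ∎

### 3.2. The hardness of differentiable representation.

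Let $\Sigma_K\subset\mathbb C^{d^m}$ be the Zariski closure of the set of sums of $K$ forms of type (3). This set is the image of a polynomial map in $Kdm^2$ variables, so $\dim\Sigma_K\le Kdm^2$.

**Theorem 1.** *Let $1\le m\le N/2$ and $K<d^{m-1}/m^2$. Then there is a real antisymmetric polynomial on $V^N$ which is not a sum of $K$ backflow determinants with differentiable orbitals. In particular,*

$$K_{\rm dif}(N,d)\ \ge\ \frac{d^{\lfloor N/2\rfloor-1}}{\lfloor N/2\rfloor^2}.$$

*Proof.* The variety $\Sigma_K$ is proper, so it misses some real tensor. Fix a simple $Y$. By Lemma 3 this tensor is $T_Y\psi$ for a real antisymmetric polynomial $\psi$. By Lemma 5, the collision tensor of any sum of $K$ differentiable backflow determinants lies in $\Sigma_K$. ∎

The proof uses only a neighbourhood of $Y$. The hard function may therefore be given compact support.

**Remark 1.** FermiNet uses the distances $|x_i-x_j|$ as inputs, and these are not differentiable at collisions. The bound still applies.

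Indeed, suppose that the equivariant map $h$ is a differentiable function of $X$ and of these distances, and that $Y$ is simple. In the proof of Lemma 4 we then have

$$s_j(\varepsilon r)=\varepsilon\Big(\ell(r)+\sum_lc_l|r_l|\Big)+o(\varepsilon)$$

with $\ell$ linear. The bracket is odd in $r_j$, so it is again a linear function of $r_j$ alone.

Likewise, a continuous Jastrow factor only multiplies a collision tensor by a scalar.

One might hope to do better by replacing the determinant with a different final layer.

**Theorem 2.** *Let $A$ be any fixed smooth antisymmetric function on $(\mathbb R^w)^N$. Suppose that every real antisymmetric polynomial on $V^N$ has the form $A\circ h$ with $h:V^N\to(\mathbb R^w)^N$ equivariant and differentiable. Then, for $m=\lfloor N/2\rfloor$,*

$$w\ \ge\ \frac{d^m}{N+(d-1)m}.$$

*Proof.* By Lemmas 3 and 4, the smooth map

$$(Z,L_1,\dots,L_m)\longmapsto \operatorname{Re}\,T_ZA\,(L_1\,\cdot\,,\dots,L_m\,\cdot\,)$$

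is onto $\mathbb R^{d^m}$. Its source has dimension $w(N-m)+wdm$. A smooth map from a space of dimension less than $d^m$ has an image of measure zero. ∎

This covers, for example, sums of Pfaffians whose pairing function is a fixed smooth function of learned features. Adjustable parameters of $A$ can be supplied as additional features.

Since $\Sigma_K$ is closed, the obstruction also affects approximation.

**Corollary 1.** *Let $1\le m\le N/2$, $K<d^{m-1}/m^2$ and $s>m(1+d/2)$. The sums of $K$ backflow determinants with smooth orbitals which lie in $H^s(V^N)$ are not dense in its antisymmetric subspace.*

*Proof.* The subspace $\mathcal D(V)$ has codimension $dm$, and $s-m>dm/2$. By the Sobolev trace theorem, the coefficients of $Y\mapsto T_Y\psi$, as elements of $L^2(\mathcal D(V))$, depend continuously on $\psi\in H^s$.

Suppose that such sums converge in $H^s$ to a smooth $\psi$ with compact support. Along a subsequence, their collision tensors converge for almost every $Y$. Hence $T_Y\psi\in\Sigma_K$ for almost every $Y$, and by continuity for all $Y$. This fails for the compactly supported hard function obtained after Theorem 1. ∎

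### 3.3. An explicit hard wave function.

Theorem 1 rests on a count of parameters. We now give an explicit example in dimension $d=3$, for orbitals of class $C^2$.

Let $N=10p$. Choose distinct *sites* $u_1,\dots,u_{2p}\in\mathbb R^3$. Let $\beta_j$ be a smooth function with compact support, equal to $1$ near $u_j$ and to $0$ near the other sites. Let $\mu_1,\dots,\mu_6$ be the quadratic monomials in three variables, and put $f_{j,b}(x):=\beta_j(x)\,\mu_b(x-u_j)$.

For a function $f$ on $\mathbb R^3$ write $[f]:=(f(x_1),\dots,f(x_N))\in\mathbb C^N$. Let $\Theta$ be the exterior product of the $8p$ vectors $[\beta_j]$ and $[\beta_j(x)(x-u_j)_a]$, where $1\le j\le 2p$ and $1\le a\le3$. Define

$$\Psi_N:=\Theta\wedge\frac{\omega^p}{p!}\ \in\ \Lambda^N\mathbb C^N=\mathbb C,\qquad \omega:=\sum_{l=1}^p\sum_{b=1}^6[f_{2l-1,b}]\wedge[f_{2l,b}].$$

This is a pairing wave function with $8p$ unpaired orbitals, of the kind studied in [BMWS08]. Up to sign it is one Pfaffian of order $18p$, and it uses no backflow.

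**Theorem 3.** *If $\Psi_N$ is a sum of $K$ backflow determinants with $C^2$ orbitals, then $K\ge(3/2)^{N/10}$.*

*Proof.* Put five particles near each site $u_j$, at the points $u_j+\varepsilon r$, where $r$ runs through $0,e_1,e_2,e_3,z_j$. Here the $e_a$ are the unit vectors and $z_j\in\mathbb R^3$ is variable. Call this configuration $X_\varepsilon$.

For five numbers or rows $g_0,\dots,g_4$ attached to $0,e_1,e_2,e_3,z$, set

$$\Lambda_zg:=g_4-g_0-\sum_{a=1}^3z_a(g_a-g_0).$$

This operation annihilates affine functions of $r$. The six functions $q_b(z):=\Lambda_z\mu_b$ are the polynomials $z_az_{a'}-\delta_{aa'}z_a$ with $a\le a'$. They are linearly independent. Put $q:=(q_1,\dots,q_6)$.

*The value of $\Psi_N$.* For small $\varepsilon$, the functions with index $j$ vanish on all particles except the five at site $j$. A nonzero term of $\Psi_N(X_\varepsilon)$ must therefore contain exactly one factor of $\omega$ for each $l$. The $5\times5$ determinant at site $j$ is $\varepsilon^5q_b(z_j)$. Hence

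$$\varepsilon^{-10p}\,\Psi_N(X_\varepsilon)=\pm\prod_{l=1}^p\sum_{b=1}^6q_b(z_{2l-1})\,q_b(z_{2l}).\tag{4}$$

*The value of a backflow determinant.* Let $\Phi$ have $C^2$ orbitals, and let $i$ be a particle at site $j$. Consider the Taylor polynomial of order two of row $i$ at $X_0$, as a function of the displacements $R=(r_1,\dots,r_N)$. It is invariant under the permutations within sites which fix $i$. It is therefore a polynomial in $r_i$ and in the sums, over each site, of the monomials of degree one and two.

Consequently it has the form

$$Q_j(r_i)+\lambda_j(R)\,r_i+c_j(R).$$

Here $Q_j$ is a row-valued quadratic form, and $\lambda_j,c_j$ are invariant under all permutations within sites. By equivariance, the same $Q_j,\lambda_j,c_j$ serve for all five particles at site $j$.

At each site, replace the five rows $g_0,\dots,g_4$ of $\Phi(X_\varepsilon)$ by

$$g_0,\qquad (g_a-g_0)/\varepsilon\quad(a=1,2,3),\qquad \Lambda_{z_j}g/\varepsilon^2.$$

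This divides the determinant by $\varepsilon^{10p}$. As $\varepsilon\to0$, the first four rows tend to limits independent of $z_1,\dots,z_{2p}$. The fifth tends to $\Lambda_{z_j}Q_j$, which is a linear function of $q(z_j)$. Eliminating the constant rows as in Lemma 5, we obtain

$$\lim_{\varepsilon\to0}\varepsilon^{-10p}\det\Phi(X_\varepsilon)=\det\big(M_1q(z_1),\dots,M_{2p}q(z_{2p})\big)\tag{5}$$

with constant $2p\times6$ matrices $M_j$.

*Comparison of ranks.* Call a function *separated* if it is a function of $z_1,z_3,\dots$ times a function of $z_2,z_4,\dots$. By Laplace expansion along the odd columns, (5) is a sum of $\binom{2p}p\le4^p$ separated functions.

Expanding (4) gives $6^p$ separated functions. Their first factors are linearly independent, and so are their second factors. Hence (4) is not a sum of fewer than $6^p$ separated functions. It follows that $4^pK\ge6^p$. ∎

## 4. Lipschitz orbitals.

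### 4.1. Test directions for limit configurations.

For $X\in\Omega$ put $u_{ij}(X):=(x_i-x_j)/|x_i-x_j|$ for $i<j$. We need a short list of directions, one of which separates all particles by a uniform margin. To obtain uniformity we work with the closure of the set of tuples $(u_{ij})$.

**Lemma 6.** *Let $n:=d(N-1)$. There are unit vectors $w_1,\dots,w_n\in V$ and a number $c>0$ such that, for every $X\in\Omega$, some $l$ satisfies $|\langle w_l,u_{ij}(X)\rangle|\ge2c$ for all $i<j$.*

*Proof.* Let $U$ be the closure of $\{(u_{ij}(X))_{i<j}:X\in\Omega\}$. It is a compact semialgebraic set of tuples of unit vectors. The $u_{ij}$ are invariant under translations and dilations, and taking the closure preserves semialgebraic dimension. Hence $\dim U\le n-1$.

Consider the set of all $(u,w_1,\dots,w_n)\in U\times V^n$ such that each $w_l$ is orthogonal to some $u_{ij}$. Its fibres over $U$ have dimension $n(d-1)$, so its dimension is at most $nd-1$. Its projection to $V^n$ therefore misses some tuple of nonzero vectors. Normalize them.

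For this tuple the continuous function $\max_l\min_{i<j}|\langle w_l,u_{ij}\rangle|$ is positive on $U$. By compactness it has a positive minimum. ∎

Choose an even smooth function $\sigma$ which vanishes on $[-c,c]$ and is positive elsewhere. On $\Omega$ define

$$\theta_l:=\prod_{i<j}\sigma\big(\langle w_l,u_{ij}\rangle\big),\qquad \chi_l:=\frac{\theta_l}{\theta_1+\dots+\theta_n}.$$

The denominator is bounded below by a positive constant. The $\chi_l$ are smooth and symmetric, and they sum to $1$. Moreover

$$|\nabla\chi_l|=O\Big(1/\min_{i<j}|x_i-x_j|\Big).\tag{6}$$

### 4.2. One determinant for each direction.

**Theorem 4.** $K_{\rm Lip}(N,d)\le d(N-1)$.

*Proof.* Let $\psi$ be smooth and antisymmetric. Fix $l$, and write $w:=w_l$ and $\chi:=\chi_l$. Put

$$v_j:=x_{j+1}-x_j,\qquad g_j:=\langle w,v_j\rangle\qquad(1\le j<N).$$

Let $E$ be the convex open set on which all $g_j$ are positive. On $E$ let $g:=\min_jg_j$. All mutual distances of the particles are at least $g$ there. The estimates below are uniform on bounded subsets of $E$.

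*The coefficient.* The function $\psi$ vanishes when some $v_j$ is zero. Lemma 1, in the coordinates $x_1,v_1,\dots,v_{N-1}$, gives smooth $\psi_a$ such that

$$H:=\frac{\chi\psi}{g_1\cdots g_{N-1}}=\chi\sum_a\psi_a\prod_j\frac{v_{j,a_j}}{g_j}.$$

On the support of $\chi$ in $E$ we have $|v_j|\le g_j/c$. Together with (6), this gives $H=O(1)$ and $\nabla H=O(1/g)$.

Let $\gamma:=(\sum_j1/g_j)^{-1}$. Then $\gamma\le g$ and $\nabla\gamma=\sum_j(\gamma/g_j)^2\,\nabla g_j=O(1)$. Hence $F:=\gamma H$ satisfies

$$F=O(g),\qquad\nabla F=O(1).$$

Thus $F$ extends to a locally Lipschitz function on $\overline E$ which vanishes on the boundary.

*The matrix.* For $0\le j<N$, let $b_j\in\mathbb R^N$ have its first $j$ entries equal to $0$ and the others equal to $1$. Then $\det(b_0,\dots,b_{N-1})=1$. On $\overline E$ define a matrix $\Phi_l$ with the columns

$$b_0,\qquad g_jb_j-g_{j+1}b_{j+1}\quad(1\le j\le N-2),\qquad F\cdot(b_1+\dots+b_{N-1}).$$

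Modulo the middle columns, all vectors $g_jb_j$ are congruent to $g_{N-1}b_{N-1}$. On $E$ the last column is therefore congruent to $(F/\gamma)\,g_{N-1}b_{N-1}$. Consequently

$$\det\Phi_l=\frac F\gamma\,g_1\cdots g_{N-1}=\chi\psi\qquad\text{on }E.$$

*The extension.* The sets $\pi\overline E$, $\pi\in S_N$, cover $V^N$. We extend $\Phi_l$ to them by equivariance and check that this is consistent.

Suppose that $X$ and $\pi X$ both lie in $\overline E$, with $\pi\ne1$. Then $\pi$ only permutes particles with equal values of $\langle w,x_i\rangle$. The numbers $g_j$ are the same at $X$ and $\pi X$, and each vector $g_jb_j$ is fixed by $\pi$. Also $F$ vanishes at both points. Hence the extension is well defined.

It is locally Lipschitz on each of finitely many closed convex sets covering $V^N$, and so it is locally Lipschitz on $V^N$.

By antisymmetry, $\det\Phi_l=\chi_l\psi$ on a dense open set. Summing over $l$ and using continuity, we obtain $\psi=\sum_{l=1}^n\det\Phi_l$ everywhere. ∎

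Only the last column of each $\Phi_l$ depends on $\psi$, and it does so linearly. The proof uses only that $\psi$ is of class $C^N$.

## 5. Orbitals of class $C^k$.

We now show that Theorem 1 has the correct order of growth. Fix $1\le k<\infty$.

An antisymmetric function vanishes to high order where many particles coincide. We use this vanishing to make cutoff functions $k$ times differentiable. With their help we split the particles into clusters of bounded size, to which Lemma 2 applies.

### 5.1. Cluster schemes.

Put $\nu:=2\binom{4k+3+d}{d}$.

**Lemma 7.** *A smooth function which is antisymmetric in $n>\nu$ particles vanishes to order at least $2(k+1)n$, in the coordinates of these particles, wherever they all coincide.*

*Proof.* By antisymmetry, a monomial $\prod_i(x_i-y)^{\alpha_i}$ can occur in the Taylor expansion at $(y,\dots,y)$ only if the multi-indices $\alpha_i$ are distinct. Exactly $\nu/2$ multi-indices have degree less than $4(k+1)$. Thus at least $n/2$ of the $\alpha_i$ have degree at least $4(k+1)$. ∎

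Assume $N>\nu$. A *scheme* $\tau$ is constructed as follows. Start with the interval $\{1,\dots,N\}$. Cut each interval $C$ with $|C|>\nu$ into a nonempty initial part $C'$ and a nonempty final part $C''$, and attach to $C$ an index $a(C)\in\{1,\dots,d\}$. Continue until all remaining intervals have size at most $\nu$.

The intervals which were cut are the *nodes*, denoted by $C$ or $D$. The others are the *leaves*, denoted by $B$. We write $C^+$ and $B^+$ for parents, and put $G_\tau:=\prod_BS_B$.

A scheme with $p$ leaves is determined by a composition of $N$ into $p$ parts, a binary tree, and $p-1$ indices. The number of schemes is therefore at most

$$\sum_p\binom{N-1}{p-1}(4d)^{p-1}=(4d+1)^{N-1}.\tag{7}$$

For any set $C$ of particles let

$$\rho_C:=\Big(\sum_{i,j\in C,\ i<j}|x_i-x_j|^2\Big)^{1/2},$$

and let $c:=1/(2N^2\sqrt d)$. If $\rho_C>0$, some coordinate of the particles of $C$ has range at least $\rho_C/(N\sqrt d)$. Its sorted values then have a gap of length at least $2c\rho_C$.

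Choose a smooth function $\sigma$ which vanishes on $(-\infty,c]$ and is positive elsewhere. For an ordered splitting $C=C'\sqcup C''$ into nonempty sets and an index $a$, define

$$\theta_{C',C'',a}:=\prod_{i\in C',\,j\in C''}\sigma\Big(\frac{x_{j,a}-x_{i,a}}{\rho_C}\Big),\qquad Z_C:=\sum_{C',C'',a}\theta_{C',C'',a}^{\,|C|+1}.$$

We set $\theta_{C',C'',a}:=0$ where $\rho_C=0$. Where $\rho_C>0$, the function $Z_C$ is bounded below by a positive constant.

For a node $C$ of a scheme $\tau$ write $\theta_C:=\theta_{C',C'',a(C)}$, and put

$$\chi_\tau:=\prod_C\frac{\theta_C^{\,|C|+1}}{Z_C}.$$

The pairs $(\tau,\pi G_\tau)$ correspond bijectively to the ways of splitting the particles recursively into ordered pairs of subsets, with an index at each splitting, until all subsets have size at most $\nu$. Summing from the leaves to the root gives

$$\sum_\tau\ \sum_{\pi\in S_N/G_\tau}\chi_\tau(\pi^{-1}X)=1\qquad(X\in\Omega).\tag{8}$$

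### 5.2. Factorization along a scheme.

Fix a scheme $\tau$ and a smooth antisymmetric $\psi$. Write $\bar x_C$ for the centroid of the particles in $C$, and $\bar x$ for the centroid of all particles. For each node put

$$v_C:=\bar x_{C''}-\bar x_{C'},\qquad s_C:=(v_C)_{a(C)}.$$

We always have $|s_C|=O(\rho_C)$. If $\theta_C\ne0$, then $s_C\ge c\rho_C>0$.

Where the denominators are positive, define

$$t_C:=s_C/s_{C^+},\qquad \omega_C:=v_C/s_C,\qquad \xi_i:=(x_i-\bar x_B)/s_{B^+}\quad(i\in B),$$

with $t_C:=s_C$ at the root. The configuration is recovered from $(\bar x,t,\omega,\xi)$ by the formulas

$$s_C=\prod_{D\supseteq C}t_D,\qquad v_C=s_C\,\omega_C,\qquad x_i-\bar x_B=s_{B^+}(\xi_i-\bar\xi_B),$$

where $\bar\xi_B$ is the mean of the $\xi_i$ with $i\in B$. They define a polynomial map $X=P(\bar x,t,\omega,\xi)$ for all values of the arguments. This map commutes with $G_\tau$.

Varying $t_C$ dilates the particles of $C$ about their centroid and leaves the others fixed. By Lemma 7, $\psi\circ P$ vanishes to order at least $2(k+1)|C|$ on $t_C=0$.

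Let $n_C<|C|$ be the number of nodes contained in $C$, including $C$ itself. It follows that $\psi\circ P$ is smoothly divisible by

$$\prod_Ct_C^{(k+1)(n_C+|C|)}=\prod_Cs_C^{k+1}\ \prod_Bs_{B^+}^{(k+1)|B|}.$$

The quotient is antisymmetric under $G_\tau$. Expand it by Lemma 2, with the leaves as blocks, and call the coefficients $\psi_\alpha$. There are at most $\nu^{dN}$ of them.

Put $\kappa_B:=\prod_{C\supset B}\theta_C$. Then $\prod_B\kappa_B^{|B|}=\prod_C\theta_C^{|C|}$. Hence, wherever all $\theta_C$ are nonzero,

$$\chi_\tau\psi=\sum_\alpha g_\alpha\prod_B\det\big(f^\alpha_{ij}\big)_{i,j\in B},\tag{9}$$

with

$$g_\alpha:=\psi_\alpha(\bar x,t,\omega,\xi)\prod_C\frac{\theta_C\,s_C^{k+1}}{Z_C},\qquad f^\alpha_{ij}:=\kappa_B\,s_{B^+}^{k+1}\,\xi_i^{\alpha_j}\quad(i,j\in B).$$

We define each of these functions to be zero wherever one of its factors $\theta_C$ vanishes.

**Lemma 8.** *The functions $g_\alpha$ and $f^\alpha_{ij}$ are of class $C^k$ on $V^N$.*

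*Proof.* Let $\mathcal C$ be the set of all nodes in the case of $g_\alpha$, and the set of ancestors of $B$ in the case of $f_{ij}^\alpha$. Put $\rho:=\min_{C\in\mathcal C}\rho_C$. In the second case $\rho=\rho_{B^+}$. All estimates are uniform on bounded sets.

Work in the open set $\rho>0$. On the support of $\prod_{C\in\mathcal C}\theta_C$ we have $s_D\ge c\rho_D$ for all $D\in\mathcal C$. The function under consideration is therefore smooth in this open set.

Each of the quantities $t_C,\omega_C,\xi_i$ which occurs in it is either linear, or a quotient $\ell/s_D$ with $D\in\mathcal C$ and $\ell$ linear of size $O(\rho_D)$. On the support, these quantities are bounded, and their derivatives of order $e$ are $O(\rho^{-e})$. The same holds for smooth functions of them and of $\bar x$. By homogeneity it also holds for $\theta_C$ and $1/Z_C$.

The remaining factor is a polynomial divisible by $s_D^{k+1}$ for a node $D$ with $\rho_D=\rho$. Its derivatives of order $e\le k$ are $O(\rho^{k+1-e})$. By Leibniz's rule, the derivatives of order $e\le k$ of the whole function are $O(\rho^{k+1-e})$.

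Since $\rho$ is Lipschitz, it is at most a constant times the distance to the closed set $\rho=0$. By induction on $e$, the derivatives of order $e\le k$ exist and vanish on this set, and they are continuous. ∎

### 5.3. Assembling the determinants.

**Theorem 5.** *For $1\le k<\infty$ and $\nu=2\binom{4k+3+d}d$,*

$$K_k(N,d)\le\big((4d+1)\,\nu^d\big)^N.$$

*Consequently, for fixed $d\ge2$ and $k$, both $K_{\rm dif}(N,d)$ and $K_k(N,d)$ are $2^{\Theta(N)}$.*

*Proof.* For $N\le\nu$, apply Lemma 2 with one block. Suppose that $N>\nu$, and fix $\tau$ and $\alpha$.

For $j\in B$, let $f_j^\alpha$ be the column with entries $f^\alpha_{ij}$ for $i\in B$ and zero entries elsewhere. It is equivariant under the group $H_B$ of permutations which preserve $B$ and each of its ancestors. Likewise $g_\alpha$ is invariant under $G_\tau$. Put

$$\phi^\alpha_j(X):=\sum_{\pi\in S_N/H_B}\pi f^\alpha_j(\pi^{-1}X),\qquad \widehat g_\alpha(X):=\sum_{\pi\in S_N/G_\tau}g_\alpha(\pi^{-1}X).$$

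By Lemma 8, the $\phi_j^\alpha$ are $C^k$ orbitals and $\widehat g_\alpha$ is a symmetric $C^k$ function. We claim that on $\Omega$

$$\sum_\alpha\widehat g_\alpha\det(\phi^\alpha_1,\dots,\phi^\alpha_N)=\psi\sum_{\pi\in S_N/G_\tau}\chi_\tau\circ\pi^{-1}.\tag{10}$$

First let $X$ be a point at which all $\theta_C$ are nonzero. A set of particles has at most one ordered splitting, with prescribed sizes, in which the $a$-th coordinates of the first part are all smaller than those of the second. Apply this observation from the root downwards. It shows that, at $X$, only the trivial coset contributes to $\phi_j^\alpha$, to $\widehat g_\alpha$ and to the right side of (10). The matrix $(\phi^\alpha_1,\dots,\phi^\alpha_N)$ is then block diagonal, and (10) reduces to (9).

Both sides of (10) are antisymmetric, so (10) also holds at all permutations of such points. At every other point of $\Omega$, all $\widehat g_\alpha$ and all $\chi_\tau\circ\pi^{-1}$ vanish. This proves the claim.

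Sum (10) over $\tau$ and use (8). We obtain a representation of $\psi$ on $\Omega$, and by continuity on $V^N$. Absorb each $\widehat g_\alpha$ into one column. By (7), the number of determinants is at most $(4d+1)^{N-1}\nu^{dN}$.

The last assertion follows from this bound and Theorem 1. ∎

## 6. Conclusions.

In dimension at least two, a representation of the form (1) cannot be at once exact for all smooth wave functions, differentiable, and of subexponential size. Any two of these requirements can be met. Theorem 4 gives up differentiability, Theorem 5 gives up small size, and [CR26] gives up exactness.

Our results do not conflict with the density theorems of [CR26]. The obstruction is located at simultaneous collisions, and Corollary 1 detects it only in Sobolev norms of higher order. We make no claim about the accuracy of variational energies or about the ground state of a particular molecule.

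Two quantitative questions remain. We have not determined the base of the exponential in Theorem 5. Also, our upper bound depends on $k$, so it does not show that $K_\infty(N,d)=2^{O(N)}$ for $d\ge3$. For $d=2$ and $k=\infty$, both questions are answered below.

## A. Appendix.

### A.1. Smooth orbitals in the plane.

Let $d=2$. Let $\mathcal A$ be the space of antisymmetric polynomials, regarded as a graded module over the symmetric polynomials. Let $\mathfrak m$ be the ideal of symmetric polynomials without constant term. The quotient $\mathcal A/\mathfrak m\mathcal A$ is the sign component of the ring of diagonal coinvariants. By a theorem of Haiman [Hai02],

$$\dim_{\mathbb C}\mathcal A/\mathfrak m\mathcal A=\mathrm{Cat}_N:=\frac1{N+1}\binom{2N}N.$$

**Theorem 6.** $\mathrm{Cat}_N/N^3\le K_\infty(N,2)\le\mathrm{Cat}_N$. *In particular $K_\infty(N,2)=4^{N+O(\log N)}$.*

*Proof.* The Slater determinants of monomials are homogeneous and span $\mathcal A$. By the graded Nakayama lemma, $\mathrm{Cat}_N$ of them generate $\mathcal A$. By Lemma 2, every smooth antisymmetric function is a combination of these generators with smooth symmetric coefficients. This gives the upper bound.

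The submodule $\mathfrak m\mathcal A$ contains all homogeneous elements of $\mathcal A$ of large degree. Taylor expansion at the origin therefore assigns to every smooth antisymmetric function a class in $\mathcal A/\mathfrak m\mathcal A$, and every class occurs. To compute the class of a backflow determinant, we may replace its orbitals by Taylor polynomials of sufficiently high order.

The first entry of a polynomial orbital is symmetric in $x_2,\dots,x_N$. It is thus a polynomial in $x_1$ and the power sums $\sum_{i\ge2}x_i^\alpha=\sum_{i\ge1}x_i^\alpha-x_1^\alpha$. Hence every polynomial orbital is a combination of the columns $(x_i^\alpha)_i$ with symmetric coefficients.

For a linear form $\ell$, each $\ell(x_i)$ is a root of $\prod_j(T-\ell(x_j))$. The column $(\ell(x_i)^N)_i$ is therefore a combination of lower powers with coefficients in $\mathfrak m$. The powers $\ell^N$ span the forms of degree $N$. Consequently, modulo multiples of polynomial orbitals by elements of $\mathfrak m$, every polynomial orbital is a column $(f(x_i))_i$ with $\deg f<N$.

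The class of a backflow determinant is thus the class of an ordinary Slater determinant of $N$ polynomials of degree less than $N$. It depends polynomially on $N\binom{N+1}2\le N^3$ complex parameters. If sums of $K$ such classes fill $\mathcal A/\mathfrak m\mathcal A$, then $KN^3\ge\mathrm{Cat}_N$. ∎
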